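\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\Rn}{\mathcal R_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\full}{\operatorname{full}}
\newcommand{\hull}{\operatorname{hull}}

\begin{document}
\title{Cluster Statistics in Minor-Closed Classes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the cluster statistics of a uniform random labelled graph from any minor-closed class whose excluded minors are connected and include a planar graph. Nothing is assumed about the counting sequence. We prove that, after removing its exponential growth, it is regularly varying, unless its generating function grows faster than every power or is entire. One parameter $\theta\in[0,\infty]$ then decides between a giant component, Poisson--Dirichlet component sizes, and components that are all sublinear. In every case we obtain an asymptotic formula for the number of graphs, and the number of components is asymptotically Poisson or Gaussian. For bounded tree-width this carries out the classification begun by Bousquet-M\'elou and Weller. The main step is to show that the generating function is definable in an o-minimal structure.
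\end{abstract}

\tableofcontents

\section{Introduction \& Main Results}

\paragraph{Sets of Connected Graphs}
Let $\G$ be a class of labelled simple graphs that is closed under taking minors. It is described by finitely many excluded minors~\cite{RS}. If these are connected, then a graph belongs to $\G$ exactly when all its components do. The members of $\G$ are then sets of \emph{clusters}, the clusters being the connected members. Let $n!\,c_n$ and $n!\,s_n$ be the numbers of connected members and of all members on $[n]=\{1,\dots,n\}$. Then
\[
 C(x):=\sum_{n\ge1}c_nx^n\qquad\text{and}\qquad S(x):=\sum_{n\ge0}s_nx^n=e^{C(x)}.
\]
Draw a member of $\G$ on $[n]$ uniformly at random. Write $\kappa_n$ for its number of components, $\Ln$ for the size of its largest component, and $\Rn$ for the size of its \emph{root component}, the one containing the vertex $1$. We want to determine $s_n$ and the laws of these variables for large $n$.

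\paragraph{State of the art}
The general theory of random sets starts from the hypothesis
\begin{equation}\label{eq:rv}
 c_n\sim h(n)\,n^{\al-1}\rho^{-n},\qquad h\text{ slowly varying}.
\end{equation}
The convergent case $\al<0$ is treated in~\cite{Stufler}, the logarithmic case $\al=0$, $h\to\theta\in(0,\infty)$ in~\cite{ABT}, and the expansive case $\al>0$ in~\cite{FG}. In the expansive case Panagiotou and Ramzews~\cite{PR} determined the laws of the extreme cluster sizes and of the number of clusters. To apply any of this to a class of graphs, one must first count its connected members.

If all excluded minors are $2$-connected, McDiarmid~\cite{McD} showed how to avoid counting: there is a giant component, and $\kappa_n-1$ is asymptotically Poisson. Bousquet-M\'elou and Weller~\cite{BW} discovered that many other behaviours occur when the excluded minors are merely connected. They solved a catalogue of such classes explicitly, as a first step towards a classification. In their examples the behaviour depends on how fast $C$ diverges at its radius of convergence, and $\kappa_n$ is Gaussian whenever it does diverge.

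Further asymptotic counts rest on explicit decompositions. They cover classes given by their $3$-connected components~\cite{GNR}, chordal graphs of bounded tree-width~\cite{CDNR}, and graphs of path-width at most two~\cite{PW}. For graphs of tree-width at most $k$, bounds are given in~\cite{BNS}. Exact counting and sampling in logically defined classes of bounded tree-width is the subject of the recent preprint~\cite{Zou}, and no priority is claimed here for exact counting. We know of no earlier result that gives~\eqref{eq:rv}, or the law of $\kappa_n$, for an arbitrary connected planar excluded minor.

\paragraph{Contribution}
This paper gives the classification for all classes with connected excluded minors of which at least one is planar. These include all examples in~\cite{BW} that have an excluded minor which is not $2$-connected. We show that~\eqref{eq:rv} is automatic, apart from one further regime of faster growth, and we determine the cluster statistics in all regimes.

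The proof does not solve for $C$. It shows instead that $C$ is definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$, and hence cannot oscillate. This holds for every class of connected graphs of bounded tree-width that is definable in monadic second-order logic (Proposition~\ref{prop:tame}).

Several ideas come from elsewhere. Equations indexed by logical types were used for trees by Woods~\cite{Woods}. The isomorphism-invariant bags in Lemma~\ref{lem:bag} are those of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{LPPS}. Lemma~\ref{lem:euler} is a dissymmetry identity~\cite{BLL} for the decomposition by clique separators~\cite{Leimer}; such separators were used for counting in~\cite{CDNR}. Lemma~\ref{lem:aper} uses a pattern argument in the spirit of Kesten~\cite{Kesten}. For the largest cluster we follow~\cite{PR} in combining Hayman's method~\cite{Hayman} with the inclusion/exclusion argument of Erd\H os and Lehner.

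\paragraph{Plan of the paper}
The results are stated next. Section~\ref{sec:prelim} collects tools. In Section~\ref{sec:proofs} we prove definability, then show that $C$ has a single dominant singularity, and finally deduce the main results.

\subsection{Main Results}

Throughout, \emph{$\G$ is minor-closed, all its excluded minors are connected, and at least one of them is planar.} The last condition says that $\G$ has bounded tree-width~\cite{RS}. To exclude the class of edgeless graphs, we also assume $K_2\in\G$.

Let $\rho\in(0,\infty]$ be the radius of convergence of $C$; it is positive by~\cite{NSTW}. Call $C$ \emph{moderate} if $\rho<\infty$ and $C(r)=O((\rho-r)^{-a})$ for some $a$ as $r\uparrow\rho$. Otherwise call it \emph{rapid}. Put
\[
 A_j(r):=\sum_{n\ge1}n^jc_nr^n,\qquad j\ge0.
\]

\paragraph{Regularity and Counting}
The first result is the basis for the others.

\begin{theorem}\label{thm:reg}
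If $C$ is moderate, then~\eqref{eq:rv} holds for some $\al\in\mathbb R$ and some positive, continuous, eventually monotone, slowly varying $h$. If $C$ is rapid, then $A_j(r)=C(r)^{1+o(1)}$ as $r\uparrow\rho$, for every $j$.
\end{theorem}

We may therefore define
\[
 \theta:=\lim_{n\to\infty}nc_n\rho^n\in[0,\infty]\ \text{ if $C$ is moderate},\qquad
 \theta:=\infty\ \text{ if $C$ is rapid}.
\]
If $\theta<\infty$, set $\lambda_n:=C(\rho e^{-1/n})$. If $\theta=\infty$, let $z_n$ be the solution of $A_1(z_n)=n$.

\begin{theorem}\label{thm:count}
As $n\to\infty$,
\[
 s_n\sim\frac{c_n\,e^{\lambda_n}}{\Gamma(1+\theta)}\quad\text{if }\theta<\infty,
 \qquad\qquad
 s_n\sim\frac{S(z_n)\,z_n^{-n}}{\sqrt{2\pi A_2(z_n)}}\quad\text{if }\theta=\infty.
\]
\end{theorem}

\paragraph{The Sizes of the Clusters}
The value of $\theta$ separates three phases.

\begin{theorem}\label{thm:size}
The following hold as $n\to\infty$.
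\begin{enumerate}
\item[(i)] If $\theta=0$, then $\Ln/n\to1$ in probability. If moreover $C(\rho)<\infty$, then $\Pr[\Ln=n-i]\to s_i\rho^i/S(\rho)$ for every $i\ge0$.
\item[(ii)] If $0<\theta<\infty$, then the decreasing sequence of component sizes, divided by $n$, converges in law to the Poisson--Dirichlet distribution $\mathrm{PD}(\theta)$. Also $\Rn/n$ converges in law to $\mathrm{Beta}(1,\theta)$.
\item[(iii)] If $\theta=\infty$, then $\Ln/n\to0$ in probability, and with $T_n(q):=\sum_{j>q}c_jz_n^j$,
\[
 \sup_{q\ge0}\big|\Pr[\Ln\le q]-e^{-T_n(q)}\big|\to0.
\]
If $C$ is rapid, then $n\Rn/A_2(z_n)\to1$ in probability. If $C$ is moderate, write $z_n=\rho e^{-\eta_n}$ and let $q_n$ be the least integer with $T_n(q_n)\le1$. Then $\eta_n\Rn$ converges in law to the Gamma distribution with shape $\al+1$, and
\[
 \Pr[\eta_n(\Ln-q_n)\le x]\to e^{-e^{-x}},\qquad x\in\mathbb R.
\]
\end{enumerate}
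\end{theorem}

\paragraph{The Number of Clusters}
The pattern seen in the examples of~\cite{BW} has no exceptions. We set $C(\rho)=\infty$ if $\rho=\infty$.

\begin{theorem}\label{thm:number}
If $C(\rho)<\infty$, then $\kappa_n-1$ converges in law to the Poisson distribution with mean $C(\rho)$. If $C(\rho)=\infty$, then $v_n\to\infty$ and $(\kappa_n-\mu_n)/\sqrt{v_n}$ converges in law, with all moments, to the standard normal distribution. Here
\[
 \mu_n=v_n=\lambda_n\quad\text{if }\theta<\infty,\qquad\qquad
 \mu_n=C(z_n),\quad v_n=C(z_n)-\frac{n^2}{A_2(z_n)}\quad\text{if }\theta=\infty.
\]
In particular, the probability of being connected always converges, and its limit is $e^{-C(\rho)}$.
\end{theorem}

\begin{example}\upshape
All three phases occur, see~\cite{BW}. Forests have $\theta=0$. Graphs without a diamond or bowtie minor have $\theta=1/4$. Graphs without a bowtie minor have $\al=1/2$, and forests of paths have $\al=1$. Forests of stars are rapid. The theorems apply equally, for every $k$, to the graphs of path-width, tree-depth or tree-width at most $k$, and to the graphs that exclude any given tree with at least three vertices.
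\end{example}

\paragraph{Remark: What is left open.}
Classes that contain all planar graphs are not covered, and neither are unlabelled graphs. The theorems do not evaluate $\rho$, $\al$ or $\theta$ for a given class. In the rapid case they give the asymptotics of $s_n$, but not of $c_n$. The case $\theta=0$, $C(\rho)=\infty$ is covered, but we do not know whether it occurs.

\section{Preliminaries}\label{sec:prelim}

\subsection{O-minimality}

A set or function is \emph{definable} if it is first-order definable, with real parameters, in $\mathbb R_{\mathrm{an},\exp}$. This is the real field expanded by $\exp$ and by the restrictions of analytic functions to compact cubes. We identify $\mathbb C$ with $\mathbb R^2$. The complex exponential is definable on each horizontal strip of finite width. Closures, inverses and derivatives of definable objects are definable.

The structure $\mathbb R_{\mathrm{an},\exp}$ is o-minimal~\cite{DM}. We use the following facts; see~\cite{vdD} for (O1) and (O2), and~\cite{CLR} or~\cite[Thm.~1.3]{CM} for (O3).
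\begin{enumerate}
\item[(O1)] A definable set has finitely many connected components, and they are definable. The same holds with ``semialgebraic'' in place of ``definable''. The finite members of a definable family of sets have bounded size.
\item[(O2)] A definable real function on an interval is monotone near each endpoint, so it has a limit there in $[-\infty,\infty]$.
\item[(O3)] If $g(p,u)$ is semialgebraic, and integrable over $u\in[0,1]$ for each $p$ in a semialgebraic set, then $p\mapsto\int_0^1g(p,u)\,du$ is definable on that set.
\end{enumerate}
Suppose that $g$ is definable and $x^{-a}\le g(x)\le x^a$ for large $x$. By (O2) and l'H\^opital's rule, $xg'(x)/g(x)$ has a finite limit, so $g$ is regularly varying.

\begin{lemma}\label{lem:implicit}
Let $\mathbb K\in\{\mathbb R,\mathbb C\}$. Let $U\subseteq\mathbb K^a$ and $O\subseteq U\times\mathbb K^{a'}$ be open and definable. Let $\Psi:O\to\mathbb K^{a'}$ be analytic and definable, and let $Y:U\to\mathbb K^{a'}$ be continuous. Put $U'=\{x:(x,Y(x))\in O\}$. Suppose that $Y(x)=\Psi(x,Y(x))$ on $U'$, and that $\det(I-\partial_y\Psi)(x,Y(x))\ne0$ on a dense subset of $U'$. Then $U'$ and $Y|_{U'}$ are definable. The same holds with ``semialgebraic'' throughout.
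\end{lemma}
\begin{proof}
Consider the definable set of $(x,y)\in O$ with $y=\Psi(x,y)$ and $\det(I-\partial_y\Psi)\neq0$. Its intersection with the graph of $Y$ is relatively closed by continuity, and relatively open by the implicit function theorem. So this intersection is a union of connected components, and is definable. Its closure in $O$ is the graph of $Y|_{U'}$.
\end{proof}

The next lemma belongs to the theory of definable holomorphic functions~\cite{PS}. We include a proof by the length--area method.

\begin{lemma}\label{lem:limit}
Let $\Omega=\{te^{i\phi}:0<t<\eps,\ |\phi|<\omega(t)\}$ be open and definable, where $0<\omega\le\pi/2$. Every definable meromorphic function $g$ on $\Omega$ has a limit in the Riemann sphere as $w\to0$ in $\Omega$.
\end{lemma}
\begin{proof}
Assume that $g$ is not constant. Its fibres are discrete, so by (O1) they have bounded size. Hence $g^\#=|g'|/(1+|g|^2)$ is square integrable on $\Omega$. Let $\delta(t)$ be the chordal diameter of the image of the arc $\Omega\cap\{|w|=t\}$. By Cauchy--Schwarz,
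\[
 \int_0^\eps\frac{\delta(t)^2}{t}\,dt\le\pi\iint_\Omega (g^\#)^2<\infty.
\]
The function $\delta$ is definable, so it has a limit at $0$, and this limit must be $0$. Finally, $g$ has a limit along the real axis by (O2).
\end{proof}

\subsection{Asymptotics for Power Series}

We use standard facts on regular variation~\cite{BGT}. In particular, \eqref{eq:rv} implies
\begin{equation}\label{eq:karamata}
 A_j(\rho e^{-t})\sim\Gamma(\al+j)\,h(1/t)\,t^{-\al-j}\qquad(t\downarrow0,\ \al+j>0).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $g(w)=\sum_{n\geq 0} a_ne^{-nw}$ converge for $\Re w>0$, with $g(t)\ge1$ for small $t>0$. Suppose that
\begin{enumerate}
\item[(a)] $g$ is bounded on $\{0<\Re w\le1,\ \delta\le|\Im w|\le\pi\}$ for every $\delta>0$;
\item[(b)] $wg'(w)/g(w)\to-\beta<-1$ as $w\to0$ in $\Re w>0$.
\end{enumerate}
Then $a_n\sim g(1/n)/(n\Gamma(\beta))$. This is uniform over any family for which the hypotheses hold uniformly, with $\beta$ in a compact subset of $(1,\infty)$.
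\end{lemma}
\begin{proof}
Fix $1<\beta'<\beta$ and put $t=1/n$. Integrate $g'/g$ from $t$ to $w=t(1+i\xi)$, first along the real axis and then along a circular arc. This gives $g(w)/g(t)\to(1+i\xi)^{-\beta}$ for fixed $\xi$. It also gives $g(w)/g(t)=O(|1+i\xi|^{-\beta'})$ as long as $|w|\le\delta$, for a small fixed $\delta$. Likewise $tg(t)\to\infty$. In Cauchy's formula
\[
 a_n=\frac1{2\pi n}\int_{-\pi n}^{\pi n}g(t(1+i\xi))\,e^{1+i\xi}\,d\xi
\]
the range $|w|>\delta$ contributes $O(1)$, by (a). On the rest, use dominated convergence and the identity $\frac1{2\pi}\int_{\mathbb R}(1+i\xi)^{-\beta}e^{1+i\xi}d\xi=1/\Gamma(\beta)$.
\end{proof}

\subsection{Separations and Types}\label{sec:types}

A \emph{separation} of a graph $H$ is a pair $(V_1,V_2)$ with union $V(H)$ and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its \emph{separator} is $V_1\cap V_2$, and its \emph{order} is $|V_1\cap V_2|$. A \emph{clique separator} is a separator that is a clique, possibly empty, and for which $V_1,V_2\ne V(H)$. We write $N(Z)$ for the set of neighbours of $Z$ outside $Z$.

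A graph of tree-width at most $k$ on $n\geq1$ vertices has a vertex of degree at most $k$. It has $O(n)$ cliques, each of size at most $k+1$. There are $n!\,e^{O(n)}$ such graphs on $[n]$~\cite{NSTW}. For every vertex set $B$ of such a graph, there is a separation of order at most $k+1$ in which each of $V_1\setminus V_2$ and $V_2\setminus V_1$ contains at most $2|B|/3$ vertices of $B$.

Call a graph \emph{closed} if any two non-adjacent vertices are joined by at most $k$ internally disjoint paths. This property passes to induced subgraphs. We take two facts from~\cite[Section~2 and Lemma~3.2, arXiv version]{LPPS}.
\begin{enumerate}
\item[(G1)] Let $G$ have tree-width at most $k$. Add an edge between any two non-adjacent vertices that are joined by $k+1$ internally disjoint paths in $G$. The resulting graph $G^*$ is closed and has tree-width at most $k$.
\item[(G2)] Let $B\subseteq V(H)$. Take any family of separations $(V_1,V_2)$, each of which has minimum order subject to $B_1\subseteq V_1$, $B_2\subseteq V_2$, for some partition $(B_1,B_2)$ of $B$. Let $X$ be the union of $B$ and their separators. Then every component of $H-X$ has at most $|B|$ neighbours.
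\end{enumerate}

A \emph{boundaried graph} $(H,B)$ is a graph with edges in two colours and an ordered set $B$ of vertices. We write MSO for monadic second-order logic with quantification over sets of vertices and of edges. The composition theorem for MSO~\cite[Ch.~5]{CE} gives the following. Given an integer $b'$ and finitely many MSO properties, the boundaried graphs with $|B|\le b'$ can be divided into finitely many \emph{types}, closed under isomorphism, so that the following hold for every large enough $M$.
\begin{enumerate}
\item[(T1)] The type determines the given properties and the coloured graph on $B$. It also determines the types obtained by reordering $B$ or forgetting part of it.
\item[(T2)] Let $(H,X)$ be obtained by gluing boundaried graphs onto tuples of vertices of $X$. Its type depends only on the coloured graph on $X$ and on the numbers $\min\{M,j\}$, where $j$ is the number of graphs of a given type glued onto a given tuple.
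\end{enumerate}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Definability}

The following proposition does not need closure under minors.

\begin{proposition}\label{prop:tame}
Let $\cC$ be an MSO-definable class of connected graphs of tree-width at most $k$. Let $C$ be its exponential generating function, with radius of convergence $\rho$.
\begin{enumerate}
\item[(a)] $C$ is definable on $(0,\rho)$.
\item[(b)] If $\rho<\infty$, then some derivative of $C$ is unbounded on $(0,\rho)$.
\item[(c)] If $C$ is moderate, then $C(\rho e^{-w})$ is definable on $\{\Re w>0,\ |w|<\eps\}$ for some $\eps>0$.
\end{enumerate}
\end{proposition}

Replace each $G\in\cC$ by $G^*$, giving the new edges the second colour. This is a bijection onto an MSO-definable class. So we may assume that all members of $\cC$ are closed.

\subsubsection{Two Decompositions}

A \emph{piece} is a boundaried graph $(H,B)$ whose \emph{interior} $D=V(H)\setminus B$ is non-empty and connected, with $N(D)=B$. Every non-empty connected set $Z$ in a graph $H$ gives a piece
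\[
 H\langle Z\rangle:=(H[Z\cup N(Z)],N(Z)),
\]
with any order on the boundary. Call $Z$ \emph{pendant} if $N(Z)$ is a clique. Put $b=(3k+3)+k(3k+3)^2$ and $b'=b+b2^b$.

The first decomposition applies when the boundary is not a clique.

\begin{lemma}\label{lem:bag}
Let $(H,B)$ be a closed piece of tree-width at most $k$, where $|B|\le b$ and $B$ is not a clique. There is a set $X\supsetneq B$ with $|X|\le b'$, called the \emph{bag} and defined from $(H,B)$ by an MSO formula, such that
\begin{enumerate}
\item[(a)] every component of $H-X$ has at most $b$ neighbours;
\item[(b)] every pendant set that is disjoint from $B$ is disjoint from $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|B|\le3k+3$, consider for each ordered pair $(u,v)$ of non-adjacent vertices of $B$ the separations with $u\notin V_2$ and $v\notin V_1$. If $|B|>3k+3$, consider for each ordered partition $(B_1,B_2)$ of $B$ the separations with $B_1\subseteq V_1$ and $B_2\subseteq V_2$. In each of these families, submodularity shows that there is a unique separation of minimum order with inclusion-minimal $V_1$. Let $X$ be the union of $B$ and the separators of these separations.

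The orders are at most $k$ in the first case, since $H$ is closed, and at most $b$ in the second. Hence $X$ is MSO-definable and $|X|\le b'$. Claim (a) follows from $|X|\le b$ in the first case and from (G2) in the second.

Next we show $X\neq B$. Any two vertices of $B$ are joined by a path through the interior $D$. So it suffices that one of the separators separates two vertices of $B$ that it does not contain. This is clear in the first case. In the second, a balanced separation gives a partition with $|B_1|,|B_2|\ge|B|/3>k+1$ whose minimum order is at most $k+1$. Its separator contains neither $B_1$ nor $B_2$.

For (b), let $Z$ be pendant and disjoint from $B$. An induced path with both ends outside $Z$ avoids $Z$, because $N(Z)$ is a clique. So each of the separators still separates after its vertices in $Z$ are removed from it. By minimality it has no such vertices.
\end{proof}

When the boundary is a clique, there may be no canonical place to start. We therefore count all starting places, with signs. An \emph{atom} of $H$ is a vertex set $K$ such that $K$ is not a clique, $H[K]$ has no clique separator, and every component of $H-K$ is pendant. For a clique $Q$, let $\full(Q)$ be the number of components $Z$ of $H-Q$ with $N(Z)=Q$.

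\begin{lemma}\label{lem:euler}
For every graph $H$ and every clique $B$ of $H$,
\[
 \#\{\text{atoms }K\supseteq B\}+\sum_{\text{cliques }Q\supseteq B}\big(1-\full(Q)\big)=1.
\]
\end{lemma}
\begin{proof}
If $H$ is complete, the only non-zero term is $Q=V(H)$. If $H$ is not complete and has no clique separator, then $\full(Q)=1$ for all $Q$, and $V(H)$ is the only atom.

Otherwise, take a separation $(V_1,V_2)$ with clique separator $T$, and put $H_i=H[V_i]$. Every clique and every atom lies in $V_1$ or in $V_2$. Let $K\subseteq V_1$. The components of $H-K$ that meet $V_1$ correspond to those of $H_1-K$ and have the same neighbourhoods. The other components have their neighbourhoods in $T$. Hence the atoms of $H$ are those of $H_1$ together with those of $H_2$, and none is counted twice.

Let $\chi_H(Q)=1-\full_H(Q)$ if $Q$ is a clique of $H$, and $\chi_H(Q)=0$ otherwise. Then
\[
 \chi_H=\chi_{H_1}+\chi_{H_2}-\chi_{H[T]}.
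\]
Indeed, $\full_H(Q)$ equals $\full_{H_i}(Q)$ if $Q\subseteq V_i$ and $Q\not\subseteq T$. It equals $\full_{H_1}(Q)+\full_{H_2}(Q)$ if $Q=T$, and $\full_{H_1}(Q)+\full_{H_2}(Q)-1$ if $Q\subsetneq T$. By induction, the left side in the lemma is $\mathbf 1_{B\subseteq V_1}+\mathbf 1_{B\subseteq V_2}-\mathbf 1_{B\subseteq T}=1$.
\end{proof}

To link the two decompositions, let $\hull(X)$ be the set of vertices of $H$ that lie in no pendant set disjoint from $X$. Put $m(H,X)=|\hull(X)\setminus X|$. We record four properties.
\begin{enumerate}
\item[(H1)] $m(H,X)=\sum_Zm(H\langle Z\rangle)$, summed over the components $Z$ of $H-X$. This holds because a pendant set disjoint from $X$ lies in one component.
\item[(H2)] A piece whose boundary is a clique has $m=0$.
\item[(H3)] If $X$ is the bag of $(H,B)$, then $m(H,B)=|X\setminus B|+m(H,X)$, by Lemma~\ref{lem:bag}(b).
\item[(H4)] If $X$ is contained in an atom $K$ and is not a clique, then $\hull(X)=K$.
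\end{enumerate}
For (H4), the components of $H-K$ are pendant, so $\hull(X)\subseteq K$. If a pendant set $Z$ disjoint from $X$ met $K$, then the clique $N(Z)\cap K$ would separate $Z\cap K$ from the non-empty set $X\setminus N(Z)$ in $H[K]$.

\subsubsection{The Equations}

Fix types for boundaries of size at most $b'$, and fix $M>k+1$. We require the type of $(H,X)$ to determine whether $H\in\cC$, whether $(H,X)$ is a piece, whether $X$ is the bag belonging to a given initial segment of $X$, and whether $X$ or $\hull(X)$ is an atom.

A type is \emph{relevant} if it is the type of some $G\langle Z\rangle$ with $G\in\cC$ and $|N(Z)|\le b$. By (T1) and (T2), we stay in $\cC$ when we replace $G\langle Z\rangle$ by any other piece of the same type. So every piece of relevant type occurs in a member of $\cC$. In particular, it is closed and has tree-width at most $k$.

A relevant type is \emph{repeatable} if some $G\in\cC$ contains $M$ pieces of this type with the same ordered boundary. That boundary is a clique, since $G$ is closed. By (T2), any number of further pieces of this type can then be added.

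For a relevant type $\tau$, define
\[
 W_\tau(u,x):=\sum_{n\ge1}\ \sum_{(H,B)}u^{m(H,B)}\,\frac{x^n}{n!}.
\]
The inner sum is over the pieces of type $\tau$ with interior $[n]$ and a fixed ordered boundary. If the boundary is a clique, this series does not depend on $u$, and we call it $Y_\tau(x)$. Let $Y$ be the vector of these series, and $W$ the vector of the remaining $W_\tau$. The series $C$ is the sum of the $Y_\tau$ with empty boundary. For repeatable $\sigma$, put
\[
 E_\sigma(y):=\sum_{j\ge M}y_\sigma^j/j!,
\]
and abbreviate $E=(E_\sigma(Y))_\sigma$.

Insert pieces into a fixed labelled graph on $a$ further vertices. This is an injection into $\cC$. So for every relevant $\tau$ and every repeatable $\sigma$, we have coefficientwise
\begin{equation}\label{eq:dom}
 W_\tau(1,x)\preceq C^{(a)}(x)\qquad\text{and}\qquad e^{Y_\sigma(x)}\preceq C^{(a)}(x),
\end{equation}
where $a$ depends on the type. In particular, all these series converge for $|x|<\rho$.

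The equations come from one counting principle. Consider the pairs formed by a piece $(H,B)$ of type $\tau$ and a set $X\supsetneq B$ of given size at most $b'$. Require that the components of $H-X$ have at most $b$ neighbours, and impose a condition on the type of $(H,X)$. Order $X\setminus B$ in all possible ways and divide by $|X\setminus B|!$. A pair is then specified by the coloured graph on $X$ and, for each subset of $X$ and each type, by the set of pieces of that type attached to that subset. By (T2), the conditions involve only the sizes of these sets truncated at $M$. Hence, with weight $u^{m(H,X)}$, the generating function of the pairs is
\[
 x^{|X\setminus B|}\cdot\big(\text{a polynomial in $Y,E,W$ with non-negative coefficients}\big).
\]
Its terms are products of factors $Y_\sigma^j/j!$ and $W_\sigma^j/j!$ with $j<M$, and of factors $E_\sigma$. We apply this principle three times.

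First, let the boundary of $\tau$ not be a clique, and let $X$ be the bag. By (H1)--(H3),
\begin{equation}\label{eq:W}
 W=P(ux,Y,E,W).
\end{equation}
Here $P$ is a vector of non-zero polynomials with non-negative coefficients, each divisible by the first variable.

Second, let the boundary be a clique, and let $X$ consist of $B$ and one arbitrary further vertex. For a polynomial vector $\widetilde P$, this gives
\begin{equation}\label{eq:ode}
 Y'(x)=\widetilde P\big(x,Y,E,W(1,x)\big).
\end{equation}

Third, let the boundary be a clique again, and sum the identity of Lemma~\ref{lem:euler} over all pieces of type $\tau$. The term $Q=B$ vanishes, since $\full(B)=1$. For the cliques $Q\supsetneq B$, take $X=Q$. For the atoms with $|K\setminus B|<k+2$, take $X=K$. In both cases all components of $H-X$ are pendant, so we obtain $x$ times a polynomial in $x,Y,E$. The weight $\full(Q)$ causes no difficulty, because
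\[
 \sum_{j\ge M}j\,\frac{Y_\sigma^j}{j!}=Y_\sigma\Big(E_\sigma+\frac{Y_\sigma^{M-1}}{(M-1)!}\Big).
\]
For a larger atom $K$, choose any $X$ with $B\subseteq X\subseteq K$ and $|X\setminus B|=k+2$. This $X$ is not a clique, so $K=\hull(X)$ by (H4). With $m=m(H,X)$ there are $\binom{m+k+2}{k+2}$ choices of $X$, and
\[
 \binom{m+k+2}{k+2}^{-1}=(k+2)\int_0^1u^m(1-u)^{k+1}\,du.
\]
Altogether, there are polynomial vectors $P^0,P^1$ with
\begin{equation}\label{eq:Y}
 Y=x\,P^0(x,Y,E)+x^{k+2}\int_0^1(1-u)^{k+1}P^1\big(Y,E,W(u,x)\big)\,du.
\end{equation}

\subsubsection{Proof of Proposition~\ref{prop:tame}}

\begin{proof}[Proof of (a)]
Let $p=(v,y,e)$ be independent variables, and let $F(p)$ be the unique formal solution of $F=P(p,F)$. It has non-negative coefficients. By uniqueness, $W(u,x)=F(ux,Y,E)$.

Let $U$ be the set of complex $p$ for which there are real vectors $p'$ and $w'\ge0$ with $|p_i|<p_i'$ for all $i$ and $w'=P(p',w')$. This set is open, connected and semialgebraic. Iterating $P(p',\cdot)$ from $0$ shows $F(p')\le w'$, so $F$ is holomorphic on $U$. The determinant of $I-\partial_FP$ equals $1$ when $v=0$, so it is non-zero on a dense subset of $U$. By Lemma~\ref{lem:implicit}, $F$ is semialgebraic on $U$.

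If $|x|<\rho$, then $(x,Y(x),E(Y(x)))\in U$. To see this, take $|x|<r<\rho$, and use $p'=(r,Y(r),E(Y(r)))$ and $w'=W(1,r)$.

Now~\eqref{eq:Y} reads $Y(x)=\Psi(x,Y(x))$ for $|x|<\rho$, where
\[
 \Psi(x,y):=x\,P^0(x,y,E(y))+x^{k+2}\int_0^1(1-u)^{k+1}P^1\big(y,E(y),F(ux,y,E(y))\big)\,du.
\]
The map $\Psi$ is holomorphic on $O=\{(x,y):|x|<\rho,\ (x,y,E(y))\in U\}$. Fix $\Delta>0$. By (O3), the part of $O$ where $|\Im y_\sigma|<\Delta$ for all repeatable $\sigma$ is definable, and $\Psi$ is definable there. The function $\det(I-\partial_y\Psi)(x,Y(x))$ is holomorphic for $|x|<\rho$ and equals $1$ at $0$, so its zeros are isolated. Lemma~\ref{lem:implicit} shows that
\begin{equation}\label{eq:strip}
 Y\text{ is definable on the definable set }\{|x|<\rho:\ |\Im Y_\sigma(x)|<\Delta\text{ for all repeatable }\sigma\}.
\end{equation}
This set contains $(0,\rho)$.
\end{proof}

\begin{proof}[Proof of (b)]
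Suppose that all derivatives of $C$ are bounded, and write $W=W(1,x)$. By~\eqref{eq:dom}, the series $Y$ and $W$ and their derivatives are finite at $\rho$. Differentiate~\eqref{eq:W} at $x=\rho$. With $J=\partial_WP\ge0$ we obtain $JW'<W'$ in every coordinate, because $\partial_vP>0$. So $J$ has spectral radius less than $1$.

By the implicit function theorem, $W$ is a holomorphic function of $(x,Y)$ near $(\rho,Y(\rho))$. Then~\eqref{eq:ode} is a holomorphic differential equation near that point. Hence $Y$, and with it $C$, extends holomorphically to a neighbourhood of $\rho$. This contradicts Pringsheim's theorem.
\end{proof}

\begin{proof}[Proof of (c)]
For repeatable $\sigma$, put $f_\sigma(w)=Y_\sigma(\rho e^{-w})$. The derivatives of a moderate series are moderate, so~\eqref{eq:dom} gives $f_\sigma(t)=O(\log(1/t))$ as $t\downarrow0$. By (O2) and l'H\^opital's rule, $tf_\sigma'(t)$ tends to a finite limit $-\theta_\sigma$. Fix $\Delta>1$ with $\Delta>1+\pi\theta_\sigma/2$ for all repeatable $\sigma$.

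Let $\Omega$ be the set of $w$ with $\Re w>0$ and $|w|<1$ such that $|\Im f_\sigma|<\Delta$ on the circular arc from $|w|$ to $w$, for all repeatable $\sigma$. It has the form required in Lemma~\ref{lem:limit}. By~\eqref{eq:strip}, both $\Omega$ and the restriction of $Y(\rho e^{-w})$ to it are definable. Therefore $wf_\sigma'(w)\to-\theta_\sigma$ as $w\to0$ in $\Omega$.

We have $\partial_\phi\Im f_\sigma(te^{i\phi})=\Re(wf_\sigma'(w))$ at $w=te^{i\phi}$, and $f_\sigma$ is real on the real axis. So for small $t$ we get $|\Im f_\sigma|\le\Delta-1/2$ on the whole arc $\Omega\cap\{|w|=t\}$. By continuity, this arc cannot end before the imaginary axis. Thus $\Omega$ contains a half-disc.
\end{proof}

\subsection{Proof of Aperiodicity}

From now on $\cC$ is the class of connected members of $\G$, and $k$ bounds the tree-width. This class is MSO-definable, because there are finitely many excluded minors.

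\begin{lemma}\label{lem:aper}
If $\rho<\infty$, then $C$ extends holomorphically to a neighbourhood of every $\zeta\ne\rho$ with $|\zeta|=\rho$.
\end{lemma}
\begin{proof}
Let $\Phi_1(x)=x$ and $\Phi_{i+1}(x)=xe^{\Phi_i(x)}$. The entire function $\Phi_i$ counts rooted trees with at most $i$ levels. A connected graph without a path on $i$ vertices has a depth-first search tree with at most $i$ levels, and each of its edges joins a vertex to an ancestor. So the generating function of such graphs is dominated by $\Phi_i(2^ix)$. Since $\rho<\infty$, the class $\G$ contains all paths, and hence $\rho\le1$.

Let $L$ be twice the largest number of vertices of an excluded minor. A \emph{bare path} in $G$ is a path on $L$ vertices that all have degree $2$ in $G$. Let $\ell(G)$ be the number of bare paths.

\medskip\noindent\emph{Step 1: bare paths can be lengthened.}
Subdivide an edge of a bare path of $G\in\G$, and suppose that an excluded minor appears. Each branch set meets the new path on $L+1$ vertices in at most two subpaths. So some vertex of that path is in no branch set, or two consecutive vertices are in the same one. Contracting a suitable edge of the path then gives the same minor in $G$, a contradiction.

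Call $G\in\cC$ \emph{reduced} if it is not a cycle and every component of the subgraph induced by its vertices of degree $2$ has at most $L$ vertices. Every member of $\cC$ other than a cycle comes from a reduced one by lengthening bare paths. Therefore
\begin{equation}\label{eq:reduced}
 C(x)=C_\circ(x)+\sum_{G\text{ reduced}}\frac{x^{|G|}}{|G|!}\,(1-x)^{-\ell(G)}.
\end{equation}
Here $C_\circ$ counts the cycles in $\G$. It is a polynomial, or differs from $-\frac12\log(1-x)$ by a polynomial.

\medskip\noindent\emph{Step 2: graphs with few bare paths are rare.}
We claim that there are $\eps_0>0$ and $\rho'>\rho$ with
\begin{equation}\label{eq:pattern}
 \#\{G\in\cC\text{ on }[n]:\ \ell(G)\le\eps_0n\}=O(n!\,\rho'^{\,-n}).
\end{equation}
Put $d=2k+2$ and $L'=(d+1)(L+1)+1$. Let $\delta>0$ be a small constant, and put $J=\lceil d/\delta\rceil$.

For each $G$ on $n>J$ vertices, fix a set $X$ by the following standard construction. Root a tree-decomposition of width at most $k$. Repeatedly mark a lowest node whose subtree contains more than $J$ undiscarded vertices, and discard these vertices. Then close the set of marked nodes under lowest common ancestors, and let $X$ be the union of the marked bags. We have $|X|\le\delta n$. Every component $Z$ of $G-X$ has at most $J$ vertices, and $N(Z)$ lies in two marked bags, so $1\le|N(Z)|\le d$. Making every $N(Z)$ a clique gives a graph $G^+$ of tree-width at most $3k+2$. Call $Z$ \emph{long} if it contains a path on $L'$ vertices, and put $\delta'=\delta/J$.

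First consider the graphs with at most $\delta'n$ long components. Add these components to $X$, obtaining a set $X'$ of size $i\le2\delta n$. For a constant $\gamma=\gamma(k)$, there are at most $\gamma^ii!$ choices for $G^+[X']$ and $G[X']$, and $G^+[X']$ has at most $\gamma i$ non-empty cliques. Every other component is attached to one of these cliques. For a given clique, the possible components are dominated by $\Phi(x)=\Phi_{L'}(2^{L'+d}x)$. So the number of these graphs is at most
\[
 n!\sum_{i\le2\delta n}\gamma^i\,[x^{n-i}]e^{\gamma i\Phi(x)}\le n!\,4^{-n}\sum_{i\le2\delta n}\big(4\gamma e^{\gamma\Phi(4)}\big)^i.
\]
Neither $\gamma$ nor $\Phi$ depends on $\delta$. Fix $\delta$ so small that this bound is $O(n!\,2^{-n})$.

Now let $\mathcal B_n$ be the set of graphs with more than $\delta'n$ long components and $\ell(G)\le\eps_0n$. Put $p=\lceil\eps_0n\rceil$. For $G\in\mathcal B_n$, choose $p$ long components, and in each of them fix a path on $L'$ vertices. Contract the rest of the component $Z$ onto the path. Then delete edges at $Z$ until only the path and one edge to each vertex of $N(Z)$ remain. The result is a graph $G'\in\cC$ on a subset of $[n]$ of size $n'\ge n-Jp$. By the choice of $L'$, each of the $p$ paths contains a bare path of $G'$. Moreover $\ell(G')\le(1+L(L'+d))p$, since each new bare path meets one of the $p$ paths or its neighbourhood.

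We recover $G$ and the chosen components from $G'$ as follows. The implied constants do not depend on $\eps_0$.
\begin{itemize}
\item Select $p$ bare paths, in $e^{O(p)}$ ways.
\item Extend them to the paths on $L'$ vertices, in $e^{O(p)}$ ways. This is possible because the vertices of these paths have degree at most $d+2$. The sets $N(Z)$ are now known.
\item Distribute the missing labels among the $p$ components, in at most $p^{n-n'}\le e^p(n-n')!$ ways.
\item Specify the edges incident with these components, in $e^{O(p)}$ ways.
\end{itemize}
There are $\binom n{n'}n'!\,c_{n'}$ choices of $G'$ with $n'$ vertices. Thus, for a constant $\gamma'\ge1$ independent of $\eps_0$,
\[
 |\mathcal B_n|\binom{\lceil\delta'n\rceil}{p}\le n!\,\gamma'^{\,p}\sum_{n'\le n}c_{n'}\le n!\,\gamma'^{\,p}\rho^{-n}e^{o(n)}.
\]
Take $\eps_0=\delta'/(3\gamma')$. For large $n$ the binomial coefficient is at least $(2\gamma')^p$, and~\eqref{eq:pattern} follows.

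\medskip\noindent\emph{Step 3: continuation.}
Note that $|1-\zeta|>1-\rho\ge0$, and that $C_\circ$ is holomorphic near $\zeta$. Choose $0<\eps\le\eps_0$ with $\rho\max\{1,|1-\zeta|^{-\eps}\}<\rho'$. By~\eqref{eq:pattern}, the terms of~\eqref{eq:reduced} with $\ell(G)\le\eps|G|$ are uniformly summable near $\zeta$. Next choose $r<\rho$ so close to $\rho$ that
\[
 \rho\Big(\frac{1-r}{|1-\zeta|}\Big)^\eps<r.
\]
For $x$ near $\zeta$ and $\ell>\eps n$, we then have $|x|^n|1-x|^{-\ell}\le r^n(1-r)^{-\ell}$. So the remaining terms are dominated by the convergent series~\eqref{eq:reduced} at $r$.
\end{proof}

\subsection{Proof of the Main Results}

\subsubsection{Proofs for Regularity and Counting}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $C$ be moderate, and put $g_j(w)=A_j(\rho e^{-w})$, so that $g_j'=-g_{j+1}$. On the positive axis each $g_j$ is positive, decreasing, definable and polynomially bounded at $0$. Hence $tg_{j+1}(t)/g_j(t)\to\beta_j\in[0,\infty)$ as $t\downarrow0$.

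By Proposition~\ref{prop:tame}(b), some $g_i$ is unbounded. Then $g_{i+1}$ is not integrable at $0$, so $\beta_{i+1}\ge1$. It follows that $\beta_{i+2}=\beta_{i+1}+1\ge2$. Put $j=i+2$ and $\beta=\beta_j$.

By Proposition~\ref{prop:tame}(c) and Lemma~\ref{lem:limit}, $wg_j'(w)/g_j(w)\to-\beta$ as $w\to0$ in the whole half-plane $\Re w>0$. Lemma~\ref{lem:aper} gives hypothesis (a) of Lemma~\ref{lem:transfer}. Therefore
\[
 n^jc_n\rho^n\sim\frac{g_j(1/n)}{n\,\Gamma(\beta)}.
\]
This is~\eqref{eq:rv} with $\al=\beta-j$ and $h(x)=x^{-\beta}g_j(1/x)/\Gamma(\beta)$. The function $h$ is slowly varying and definable, hence eventually monotone.

Now let $C$ be rapid. If $\rho<\infty$, then $\log C(r)/\log(1/(\rho-r))\to\infty$ by (O2). Fix $j$ and $\eps>0$, and suppose that $A_{j+1}\ge A_j^{1+\eps}$ near $\rho$. Since $A_{j+1}=dA_j/d\log r$, integration gives $A_j(r)^{-\eps}\ge\eps\log(\rho/r)$. This is impossible, whether $\rho$ is finite or not. By definability, $A_j\le A_{j+1}<A_j^{1+\eps}$ near $\rho$, and the claim follows.
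\end{proof}

Put $s_n(y)=[x^n]e^{yC(x)}$, so that $\mathbb E[y^{\kappa_n}]=s_n(y)/s_n$. Theorem~\ref{thm:count} is the case $y=1$ of the next two lemmas, with $r=z_n$ and $m=n$ in the second.

\begin{lemma}\label{lem:finite}
Let $\theta<\infty$. For every $y>0$,
\[
 s_n(y)\sim\frac{y\,c_n\,e^{y\lambda_n}}{\Gamma(1+y\theta)}.
\]
If $\al=0$, this holds uniformly for $y\in[1/2,2]$.
\end{lemma}
\begin{proof}
We have $\al\le0$. If $\al<0$, then $\theta=0$ and $C(\rho)<\infty$. Regular variation gives $c_n/c_{n+1}\to\rho$ and $[x^n]C(x)^2\sim2C(\rho)c_n$. Under these conditions $[x^n]e^{yC(x)}\sim ye^{yC(\rho)}c_n$, by the theorem of Chover, Ney and Wainger~\cite{CNW}.

Let $\al=0$, so that $h\to\theta$. By~\eqref{eq:karamata} and Lemma~\ref{lem:limit}, as $w\to0$ in $\Re w>0$,
\[
 wg_1(w)\to\theta,\qquad wg_1'(w)/g_1(w)\to-1,\qquad wg_2'(w)/g_2(w)\to-2.
\]
Differentiating $e^{yg_0}$ twice gives
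\[
 \sum_nn^2s_n(y)\rho^ne^{-nw}=y\,g_2\,e^{yg_0}+y^2g_1^2\,e^{yg_0}.
\]
Both terms satisfy the hypotheses of Lemma~\ref{lem:transfer} with $\beta=2+y\theta$, locally uniformly in $y>0$. Also $g_1(1/n)\sim nh(n)$ and $g_2(1/n)\sim n^2h(n)$. Hence
\[
 s_n(y)\rho^n\sim\frac{yh(n)\,(1+yh(n))\,e^{y\lambda_n}}{n\,\Gamma(2+y\theta)}\sim\frac{y\,c_n\rho^n\,e^{y\lambda_n}}{\Gamma(1+y\theta)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:infinite}
Let $\theta=\infty$, and write $A_j=A_j(r)$. As $r\uparrow\rho$, we have $A_3=o(A_2^{3/2})$ and $A_2=o(A_1^2)$. Moreover, uniformly for $y\in[1/2,2]$ and $m\in\mathbb Z$,
\[
 s_m(y)=\frac{e^{yC(r)}r^{-m}}{\sqrt{2\pi yA_2}}\Big(\exp\Big\{-\frac{(m-yA_1)^2}{2yA_2}\Big\}+o(1)\Big).
\]
\end{lemma}
\begin{proof}
If $C$ is moderate, write $r=\rho e^{-t}$ and $\tilde h=h(1/t)t^{-\al}$, which tends to infinity. Then~\eqref{eq:karamata} gives $A_j\asymp\tilde h\,t^{-j}$ for $j\ge1$. If $C$ is rapid, then $A_j=C(r)^{1+o(1)}$. The first two claims follow in both cases.

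For the last claim we use Cauchy's formula on the circle of radius $r$. We have
\[
 C(re^{i\phi})-C(r)=iA_1\phi-A_2\phi^2/2+O(A_3|\phi|^3).
\]
Put $V(\phi)=\sum_jc_jr^j(1-\cos j\phi)$ and $\phi_0=A_2/A_3$. Then $\phi_0\sqrt{A_2}\to\infty$, and $V(\phi)\ge A_2\phi^2/3$ for $|\phi|\le\phi_0$. By dominated convergence, the range $|\phi|\le\phi_0$ gives the Gaussian term, uniformly in $m$ and $y$. It remains to show that
\begin{equation}\label{eq:minor}
 \sqrt{A_2}\int_{\phi_0\le|\phi|\le\pi}e^{-V(\phi)/2}\,d\phi\to0.
\end{equation}

Let $C$ be moderate, so that $\phi_0\asymp t$. For $1/t\le j\le2/t$ we have $c_jr^j\asymp t\tilde h$. For $\phi_0\le|\phi|\le\pi$, the average of $1-\cos j\phi$ over these $j$ is bounded away from $0$. So $V(\phi)\ge\gamma\tilde h$ for some $\gamma>0$. Furthermore $c_j\rho^j\ge8/j$ for all large $j$, and thus
\[
 V(\phi)\ge8\log\Big|\frac{1-e^{-t+i\phi}}{1-e^{-t}}\Big|-O(1)\ge8\log\frac{|\phi|}t-O(1).
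\]
Averaging the two bounds gives $e^{-V/2}=O(e^{-\gamma\tilde h/4}t^2/\phi^2)$. As $\sqrt{A_2}\asymp\tilde h^{1/2}/t$, this proves~\eqref{eq:minor}.

Let $C$ be rapid, so that $\phi_0=C(r)^{o(1)}$. It suffices to show that $V(\phi)\ge(1-\cos\phi)C(r)^\delta$ near $\rho$, for some $\delta>0$. If $C$ is a polynomial, the term $j=1$ gives this. Otherwise $1+r=C(r)^{o(1)}$.

Every member of $\cC$ on $j\ge2$ vertices has a vertex of degree at most $k$. Contracting it into a neighbour gives a member of $\cC$, from which the original graph can be recovered in $j^{O(1)}$ ways. So $c_j\le j^ac_{j-1}$ for some integer $a$ and all $j\ge2$. We also have
\[
 (1-\cos j\phi)+(1-\cos(j-1)\phi)\ge\tfrac12(1-\cos\phi).
\]
Pairing consecutive terms and applying Cauchy--Schwarz, we obtain
\[
 V(\phi)\ge\frac{1-\cos\phi}{4(1+r)}\sum_{j\ge1}j^{-a}c_jr^j\ge\frac{1-\cos\phi}{4(1+r)}\cdot\frac{C(r)^2}{A_a}=(1-\cos\phi)\,C(r)^{1-o(1)}.\qedhere
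\]
\end{proof}

\subsubsection{Proofs for the Sizes of the Clusters}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Choosing the root component first gives
\begin{equation}\label{eq:root}
 \Pr[\Rn=j]=\frac{j\,c_j\,s_{n-j}}{n\,s_n}.
\end{equation}
Given the vertex set of that component, the rest of the graph is a uniform member of $\G$. If $\theta<\infty$, then $tg_1(t)\to\theta$, so $e^{\lambda_n}$ is regularly varying with index $\theta$. By Theorem~\ref{thm:count}, $s_n\rho^n$ is then regularly varying with index $\al-1+\theta$.

(i) Fix $\eps>0$. For $j\le(1-\eps)n$, the probability~\eqref{eq:root} is $O(jc_j\rho^j/n)$. Since $jc_j\rho^j\to0$, the sum over these $j$ tends to $0$. So $\Rn/n\to1$ in probability, and $\Ln=\Rn$ with probability tending to one. If $C(\rho)<\infty$, then $s_n\sim S(\rho)c_n$, and~\eqref{eq:root} with $j=n-i$ tends to $s_i\rho^i/S(\rho)$.

(ii) Here $\al=0$. For $0<x<1$, equation~\eqref{eq:root} gives $n\Pr[\Rn=\lfloor xn\rfloor]\to\theta(1-x)^{\theta-1}$. By Scheff\'e's lemma, $\Rn/n$ converges to $\mathrm{Beta}(1,\theta)$. Iterate this, listing the components in the order of their smallest labels. Their sizes divided by $n$ converge to the stick-breaking sequence with independent $\mathrm{Beta}(1,\theta)$ fractions. That sequence has sum $1$, so the decreasing rearrangements converge as well. The limit is $\mathrm{PD}(\theta)$, see~\cite{ABT}.

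(iii) Write $A_j=A_j(z_n)$. Lemma~\ref{lem:infinite} gives, uniformly for $j\ge0$,
\begin{equation}\label{eq:ratio}
 s_{n-j}/s_n=z_n^j\big(e^{-j^2/(2A_2)}+o(1)\big).
\end{equation}
For every $\eps>0$ we also have $T_n(\eps\sqrt{A_2})\le\eps^{-3}A_3A_2^{-3/2}\to0$. Let $q=q(n)$ be arbitrary, and put $T=T_n(q)$. The $i$-th factorial moment of the number of components with more than $q$ vertices is therefore
\[
 \sum_{j_1,\dots,j_i>q}c_{j_1}\cdots c_{j_i}\,\frac{s_{n-j_1-\dots-j_i}}{s_n}=T^i+o(T^i+T^{i-1}).
\]
Along a subsequence on which $T$ has a finite limit, the Bonferroni inequalities give $\Pr[\Ln\le q]-e^{-T}\to0$. If $T\to\infty$, Chebyshev's inequality gives the same. This proves the uniform estimate. It also shows that $\Ln/\sqrt{A_2}\to0$ in probability, and we know $\sqrt{A_2}=o(n)$.

By~\eqref{eq:root} and~\eqref{eq:ratio}, $\Pr[\Rn=j]\le(1+o(1))\,jc_jz_n^j/n$ uniformly in $j$. The numbers $jc_jz_n^j/n$ form a probability distribution. So the law of $\Rn$ is within $o(1)$ of it in total variation. The $i$-th moment of this distribution is $A_{i+1}/A_1$.

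If $C$ is rapid, then $A_1A_3/A_2^2$ has a limit by (O2). By l'H\^opital's rule, this limit equals $\lim\log A_2/\log A_1=1$. Chebyshev's inequality gives $n\Rn/A_2\to1$ in probability.

If $C$ is moderate, then~\eqref{eq:karamata} gives $\eta_n^iA_{i+1}/A_1\to\Gamma(\al+1+i)/\Gamma(\al+1)$. These are the moments of the Gamma law. Next, $T_n(a/\eta_n)\to\infty$ for every fixed $a>0$, because $jc_j\rho^j\to\infty$. Hence $\eta_nq_n\to\infty$. For integers $q$ with $\eta_nq\to\infty$, regular variation gives $T_n(q)\sim c_qz_n^q/\eta_n$. It follows that $T_n(q_n)\to1$ and $T_n(q_n+x/\eta_n)\to e^{-x}$, which is the Gumbel law. For $\al>0$, this last conclusion is also given by Theorem~\ref{thm:reg} combined with~\cite[Thm.~1.2]{PR}.
\end{proof}

\subsubsection{Proofs for the Number of Clusters}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
Let $\theta<\infty$. By Lemma~\ref{lem:finite},
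\[
 \mathbb E[y^{\kappa_n}]\sim y\,e^{(y-1)\lambda_n}\,\frac{\Gamma(1+\theta)}{\Gamma(1+y\theta)}.
\]
If $C(\rho)<\infty$, then $\theta=0$ and $\lambda_n\to C(\rho)$, which gives the Poisson limit. Otherwise $\al=0$ and $\lambda_n\to\infty$. Taking $y=e^{x/\sqrt{\lambda_n}}$ shows that the moment generating function of $(\kappa_n-\lambda_n)/\sqrt{\lambda_n}$ tends to $e^{x^2/2}$.

Let $\theta=\infty$, so that $C(\rho)=\infty$. Let $z(\nu)$ be the inverse function of $A_1$. With all series evaluated at $z=z(\nu)$, put
\[
 v(\nu):=C-\frac{A_1^2}{A_2}=\sum_jc_jz^j\Big(1-j\,\frac{A_1}{A_2}\Big)^2.
\]
We claim that $v(\nu)\to\infty$. If $\rho<\infty$, then $A_1/A_2\to0$, so $\liminf v$ is at least every partial sum of $C(\rho)$. If $\rho=\infty$, the terms $j=1,2$ suffice, since $c_1,c_2>0$ and the two squares cannot both be small.

For large $\nu$ we thus have $1\le v(\nu)\le\nu$, and also $\nu\le A_2(z(\nu))\le\nu^2$. Both functions are definable, hence regularly varying in $\nu$. Define
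\[
 \Lambda(\xi):=e^\xi\,C(z(ne^{-\xi}))-n\log z(ne^{-\xi}).
\]
Differentiation gives $\Lambda'(0)=C(z_n)$ and $\Lambda''(\xi)=e^\xi v(ne^{-\xi})$. Take $\xi=x/\sqrt{v_n}$, which tends to $0$. Apply Lemma~\ref{lem:infinite} with $y=e^\xi$ and $r=z(ne^{-\xi})$, and again with $y=1$ and $r=z_n$. By regular variation, the two square roots are asymptotically equal, and $\Lambda''\sim v_n$ uniformly between $0$ and $\xi$. Therefore
\[
 \log\mathbb E[e^{\xi\kappa_n}]=\Lambda(\xi)-\Lambda(0)+o(1)=\xi\,C(z_n)+x^2/2+o(1).
\]

In both Gaussian cases the moment generating functions converge for every real $x$. This gives convergence in law and of all moments. It also gives $\Pr[\kappa_n=1]\to0$, as the limit law has no atoms.
\end{proof}

\end{document}
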